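\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\PM}{\mathbb P_M}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Immersed boundary methods of arbitrary order]{A priori error estimates of arbitrary order for immersed boundary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The immersed boundary method couples a thin elastic structure to a viscous fluid through a regularized Dirac delta. It is generally regarded as first order accurate, because the velocity has a kink across the structure. We construct kernels for which a fully discrete scheme, with the usual spreading and interpolation and a Fourier fluid solver, approximates the unknown moving interface in $H^1$ with error $O(\tau^2+h^p)$, where $\tau$ is the time step and $h$ the mesh size. The order $p$ is arbitrary for Stokes flow, and $p=3$ for Navier--Stokes flow. When finitely many Fourier filters are added to the fluid solver, $p$ is arbitrary for Navier--Stokes flow as well. The results hold in two and three dimensions, for nonlinear elastic laws, on any time interval on which the exact solution is piecewise smooth. The schemes use neither jump conditions nor normal vectors.
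\end{abstract}

\maketitle

\section{Introduction}

The immersed boundary method \cite{Peskin} couples a thin elastic structure $X(\theta,t)$, $\theta\in B$, to a viscous fluid with velocity $u$ through the relations
\[
 f(x,t)=\int_B F(\theta,t)\,\delta(x-X(\theta,t))\dd\theta,\qquad
 \partial_tX=\int_\Omega u(x,t)\,\delta(x-X)\dd x ,
\]
where $F$ is the elastic force and $f$ is the source in the momentum equation. In computations, $\delta$ is replaced in both relations by a kernel whose width is comparable to the mesh size $h$. The fluid solver then does not need to know where the structure is, but accuracy suffers. A tangential force makes the normal derivative of $u$ jump across the structure, and schemes that are formally of second order converge at first order \cite{LaiPeskin}.

Heltai and Lei \cite{HL} measured the effect of such a jump on elliptic problems with a prescribed interface and force. For a kernel of width $\eps$ and smooth data, their bounds are essentially $\eps^{1/2}$ in $H^1$ and $\eps^{3/2}$ in $L^2$, and they do not improve when more moments of the kernel vanish. In a coupled problem, the decisive quantity is the velocity on the interface, whose error displaces the structure and so affects the flow everywhere. This raises two questions. Can that error be made of high order while the fluid solver remains unaware of the interface? Does the nonlinear evolution inherit the order?

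Higher order has been observed after thickening the structure \cite{GriffithPeskin}, building jump conditions into the solver \cite{LeVequeLi}, extending the solution smoothly \cite{SGT}, or adding Taylor corrections near a prescribed boundary \cite{BBG}. Chen and Peskin \cite{ChenPeskin} introduced a Fourier spectral version of the method with a band-limited kernel, and observed second order in some experiments.

Rigorous results are more limited. The analyses in \cite{Mori,LiuMori,SaitoSugitani} concern a prescribed force in steady Stokes flow, together with a small-amplitude dynamic problem in \cite{Mori}. Milewski and Peskin \cite{MP} prove convergence for a moving particle with a kernel of fixed width, and describe the fully coupled interface problem as open. The closest work is that of Tong \cite{Tong}, on a regularized Hookean string in planar Stokes flow, with no discretization of the fluid. Assuming a priori bounds on the regularized solution, or truncating the string in frequency, he proves first order convergence up to logarithms. He also discovered that the order improves, to any value below two in his estimates, when $\int|x|\,(\phi*\phi)(x)\dd x=0$ for the kernel $\phi$. Related moment conditions give high order regularizations of layer potentials on a given curve or surface \cite{Beale,TlupovaBeale,Zhou}.

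In this work we answer both questions affirmatively. We consider a closed fibre in two dimensions or a closed membrane in three dimensions, in a periodic box, and a fully discrete scheme with time step $\tau\le h/|\log h|$. For the computed interface $Y^n$ we prove
\begin{equation}\label{e:intro}
 \max_{n\tau\le T}\|Y^n-X(n\tau)\|_{H^1(B)}\le C(\tau^2+h^p),
\end{equation}
and we obtain the same rate for the fluid velocity away from the interface. In Theorem~\ref{t:plain} we use a standard Fourier solver and change only the kernel, which has radius $\log^2h$ cells. There $p$ is arbitrary for steady and unsteady Stokes flow, and $p=3$ for Navier--Stokes flow. In Theorem~\ref{t:filtered} we add finitely many fixed Fourier filters and reach every $p$ for Navier--Stokes flow. No a priori bound on the discrete solution is assumed. To our knowledge, these are the first error estimates of order higher than one for a fully discrete immersed boundary method with a sharp moving interface.

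The proof has three ingredients. First, Gaussian quadrature produces kernels for which all moments $\int|x|^j\phi*\phi$ vanish up to any order. This makes the interface velocity consistent to high order and lets us linearize, as in Strang's classical argument \cite{Strang}. Second, the linearized scheme is stable uniformly in $h$. The natural energy estimate fails because a displacement of the interface moves the kink, and we repair it by subtracting the flow of a dipole layer. A corrector for a displaced kink also appears in the weak--strong uniqueness theory of Fischer and Hensel \cite{FH}. Third, the same kernels let us compute the low frequencies of $u\otimes u$ to high order from slightly higher frequencies of $u$. Using this on a ladder of frequency bands, in a form reminiscent of paraproducts \cite{Bony}, confines the error of the convective term to the finest scales.

Section~\ref{s:prelim} fixes the notation. Section~\ref{s:reg} constructs the kernels and proves the regularization estimates. Section~\ref{s:model} introduces the coupled problem and bounds its consistency error. The schemes and the main theorems, with their proofs, are in Section~\ref{s:ib}.

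\section{Notations and preliminaries}\label{s:prelim}

Let $\Omega=(\R/2\pi\mathbb Z)^d$ with $d\in\{2,3\}$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(\Omega)$. Functions on $\Omega$ are identified with periodic functions, and convolutions are taken over $\R^d$. The mesh size is $h=2\pi/N$ with $N$ a sufficiently large integer. The relation $a\preceq b$ means $a\le Cb$ with $C$ independent of $h$, $\tau$, the regularization parameter $\eps$ and time. A quantity is $O(h^\infty)$ if it is $\preceq h^l$ for every $l$. The letter $c$ in an exponent stands for a constant depending only on $d$.

We write $\mathbb T_\eps$ for the trigonometric polynomials on $\Omega$ with wave numbers $|k|\le2/\eps$, and $\V_\eps$ for the real, divergence-free, mean-zero vector fields with components in $\mathbb T_\eps$. For $\Psi\in\mathbb T_\eps$ we have $\|\nabla\Psi\|\preceq\eps^{-1}\|\Psi\|$ and $\|\Psi\|_{L^\infty}\preceq\eps^{-d/2}\|\Psi\|$.

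\subsection{Interfaces}
The reference configuration $B$ is the unit circle if $d=2$, and the unit sphere or the flat torus $\mathbb S^1\times\mathbb S^1$ if $d=3$. The norm of $H^l(B)$ is $\|\cdot\|_l$. We fix $X\in C^\infty(B\times[0,T];\R^d)$ such that each $X(t)$ embeds $B$ in $\Omega$ as the boundary $\Gamma(t)$ of a domain $\omega(t)$, with outer unit normal $\nu$. For some $s_0>0$, the points $X+s\nu$ with $|s|\le s_0$ form a tubular neighborhood in which $s$ is the signed distance to $\Gamma(t)$. A function $f$ is \emph{piecewise smooth} if $f=f^-$ in $\omega(t)$ and $f=f^+$ outside, with $f^\pm\in C^\infty(\Omega\times[0,T])$.

\subsection{Markers}
Let $\PM$ consist of the trigonometric polynomials on $B$ of degree at most $M$ in each variable, or of the spherical polynomials of degree at most $M$. Let $\pi_M$ be the $L^2(B)$ projection onto $\PM$. The markers $\theta_j\in B$ and weights $\varpi_j>0$ form a quadrature rule that is exact on $\mathbb P_{2M}$, such as the trapezoidal rule or a Gauss product rule. We set
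\[
 \langle f_1,f_2\rangle_M=\sum_j\varpi_jf_1(\theta_j)\cdot f_2(\theta_j),\qquad |f|_M^2=\langle f,f\rangle_M,
\]
and let $\Pi_M$ be the projection onto $\PM$ for this product \cite{Sloan}. With $2M+1$ equispaced markers on the circle, $\Pi_M$ is trigonometric interpolation. If $L$ is the maximal operator norm of $\nabla X$, we assume
\begin{equation}\label{e:M}
 3L/h\le M\preceq1/h .
\end{equation}
For a fibre this asks for about one marker per mesh width.

For $\eta\in\PM$ we have $|\eta|_M=\|\eta\|_0$, $|\nabla\eta|_M=\|\nabla\eta\|_0$, and the standard inequalities
\[
 \|\eta\|_{l+1}\preceq h^{-1}\|\eta\|_l,\qquad
 \|\nabla\eta\|_{L^\infty}\preceq h^{-1}\|\eta\|_{L^\infty},\qquad
 \|\eta\|_{L^\infty}\preceq|\log h|^{1/2}\|\eta\|_1 .
\]
If $f$ is smooth, then $f-\pi_Mf=O(h^\infty)$ in every $C^l(B)$.

\begin{lemma}[Marker estimates]\label{l:markers}
Let $X=X(t)$.
\begin{enumerate}[(a)]
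\item $\|\Pi_Mf\|_1\preceq h^{-1}|f|_M$ and $\|\Pi_Mf\|_1\preceq\|f\|_1+h\|f\|_2$.
\item If $f$ is smooth and $\Psi\in\mathbb T_h$, then $(I-\pi_M)(f\Psi(X))=O(h^\infty)\|\Psi\|$ in every $C^l(B)$. Hence $\Pi_M(\Psi(X))=\Psi(X)+O(h^\infty)\|\Psi\|$, and for $\eta\in\PM$ the quadrature error of $f\Psi(X)\eta$ is $O(h^\infty)\|\Psi\|\|\eta\|_0$.
\item If $h\le\eps\le1$, $\Psi\in\mathbb T_\eps$, and $Z:B\to\R^d$ is continuous with $|Z-X|\le\alpha\eps$, $\alpha\ge1$, then
\[
 \|\Psi(Z)\|_0+|\Psi(Z)|_M\preceq\alpha^c\eps^{-1/2}\|\Psi\|,\qquad
 \|\Psi(Z)\|_0\preceq\alpha^c\|\Psi\|_{H^1(\Omega)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\boxed{1} The markers in a ball of radius $h$ have total weight $\preceq h^{d-1}$ (cf.\ \cite{Reimer}). Indeed, the reproducing kernel $\kappa$ of $\PM$ at $\theta_0$ satisfies $\kappa(\theta_0)=\max|\kappa|=\|\kappa\|_0^2=\dim\PM/|B|$. By Bernstein's inequality, $\kappa\ge\kappa(\theta_0)/2$ on a ball of radius comparable to $h$, and $|\kappa|_M=\|\kappa\|_0$ gives the claim.

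The scaled Sobolev embedding on such balls yields $|f|_M\preceq\|f\|_0+h^2\|f\|_2$. The first bound in (a) is the inverse inequality. The second follows by applying the first to $f-\pi_Mf$.

\boxed{2} Let $\Phi=k\cdot X$ with $|k|\le2/h$, and let $\varphi\perp\PM$ be a normalized eigenfunction, $-\Delta_B\varphi=\lambda^2\varphi$. Then $\lambda\ge M$, so $|\nabla\Phi|\le2\lambda/3$ by \eqref{e:M}. With $b=f/(\lambda^2-|\nabla\Phi|^2)$, the identity $\int_B\varphi\,(\Delta_B+\lambda^2)(be^{i\Phi})=0$ reads
\[
 \int_Bfe^{i\Phi}\varphi=\int_Bf_1e^{i\Phi}\varphi,\qquad
 f_1=-2i\nabla\Phi\cdot\nabla b-ib\Delta_B\Phi-\Delta_Bb .
\]
Here $\|f_1\|_{C^l}\preceq\lambda^{-1}\|f\|_{C^{l+2}}$. By iteration, the integral is $\preceq\lambda^{-l}$ for every $l$. Summing over $\varphi$ and $k$ proves (b).

\boxed{3} Choose a Schwartz function $\chi$ with $\hat\chi=1$ on the ball of radius $2$. Then $\Psi=\eps^{-d}\chi(\cdot/\eps)*\Psi$, so
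\[
 |\Psi(Z(\theta))|^2\preceq\alpha^{d+1}\eps^{-d}\int_\Omega\big(1+|X(\theta)-y|/\eps\big)^{-d-1}|\Psi(y)|^2\dd y,
\]
with distances measured in $\Omega$. For $r\ge h$, the set $\{\theta:|X(\theta)-y|\le r\}$ has measure and total weight $\preceq r^{d-1}$. Integrating or summing over $\theta$ gives the first bound in (c). For the second, apply the trace theorem to $\Psi(X)$, and the first bound to $\nabla\Psi$ in
\[
 \Psi(Z)-\Psi(X)=\int_0^1(Z-X)\cdot\nabla\Psi(X+\lambda(Z-X))\dd\lambda .\qedhere
\]
\end{proof}

\section{Regularization}\label{s:reg}

The kernel acts twice in the immersed boundary method, once in spreading and once in interpolation. Our conditions therefore involve the square of its Fourier transform.

\begin{assumption}[Kernel of order $q$]\label{a:kernel}
Let $q\ge3$ be odd. The kernel $\phi$ has Fourier transform $\hat\phi(\xi)=a(|\xi|)$, where $a$ is real and satisfies:
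\begin{enumerate}[1.]
\item \textbf{Band limitation:} $a$ belongs to the Gevrey class of order $3/2$, $a=1$ on $[0,r_0]$ for some $r_0>0$, and $a=0$ on $[2,\infty)$;
\item \textbf{Odd moments conditions:}
\[
 \int_0^\infty\big(a(r)^2-1\big)r^{-j-1}\dd r=0,\qquad j=1,3,\dots,q-2 .
\]
\end{enumerate}
\end{assumption}

We put $K=\phi*\phi$, $\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$ and $f^\eps=\phi_\eps*f$, so that $f^{\eps\eps}=K_\eps*f$. By the first condition, $\phi$ is a Schwartz function with $|\phi(x)|\le Ce^{-|x|^{2/3}/C}$. It has unit integral and all its other polynomial moments vanish. Thus $f^\eps-f=O(\eps^\infty)$ for smooth $f$.

\begin{lemma}[Existence and moments]\label{l:kernel}
Kernels of order $q$ exist for every odd $q\ge3$, and they satisfy
\begin{equation}\label{e:moments}
 \int_{\R^d}K(y)|y|^j\dd y=0,\qquad j=1,2,\dots,q-1 .
\end{equation}
\end{lemma}

\begin{proof}
\boxed{1} With $a(r)=b(1/r)$ and $k=(q-1)/2$, the moments conditions become $\int_0^\infty(b^2-1)s^{2l}\dd s=0$ for $0\le l<k$. Let $s_1,\dots,s_k\in(0,1)$ be the positive nodes of the $2k$-point Gauss--Legendre rule, and let $c_i^0>0$ be their weights. Then $\sum_ic_i^0s_i^{2l}=\int_0^1s^{2l}\dd s$ for these $l$.

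For small $\lambda>0$, choose a Gevrey function $0\le b_0\le1$ that vanishes on $[0,1]$ and equals $1$ on $[1+\lambda,\infty)$. Choose Gevrey functions $b_i$ supported within $\lambda$ of $s_i$, with $\int b_i^2=1$. For $b=b_0+\sum_i\sqrt{c_i}\,b_i$, the conditions read
\[
 \sum_{i=1}^kc_i\int_0^\infty b_i^2s^{2l}\dd s=\int_0^\infty(1-b_0^2)s^{2l}\dd s,\qquad0\le l<k .
\]
As $\lambda\to0$, this tends to the Vandermonde system solved by the $c_i^0$. It therefore has a positive solution for small $\lambda$. A dilation preserves the conditions and moves the support of $a$ into $[0,2]$.

\boxed{2} For even $j$, \eqref{e:moments} holds because $\hat K=1$ near the origin. For odd $j$, let $T_{j-1}$ be the Taylor polynomial of the cosine of degree $j-1$. By homogeneity and rotation invariance,
\[
 \int_{\R^d}\big(\cos(\xi\cdot y)-T_{j-1}(\xi\cdot y)\big)|\xi|^{-d-j}\dd\xi=C_j|y|^j .
\]
The integral converges absolutely, and $C_j\ne0$ since the integrand has one sign. Integrating against $K$ gives $C_j\int K|y|^j=\int(\hat K-1)|\xi|^{-d-j}\dd\xi=0$.
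\end{proof}

\subsection{Traces and products}

\begin{theorem}[Regularization estimates across an interface]\label{t:reg}
Let $f,f_1$ be piecewise smooth and $0<\eps\le1$. Then $\|f^{\eps\eps}(X)\|_{C^2(B)}\preceq1$, and
\begin{align}
 \|f^{\eps\eps}(X)-f(X)\|_{C^2(B)}&\preceq\eps^q&&\text{if $f$ is continuous},\label{e:trace}\\
 |(f_1(f^{\eps\eps}-f),\Psi)|&\preceq\eps^q\|\Psi\|_{C^q(\Omega)}&&\text{for all }\Psi\in C^q(\Omega).\label{e:product}
\end{align}
\end{theorem}

\begin{proof}
\boxed{1} For smooth $b$ and $r>0$, let
\[
 H[b](\theta,r)=\int_{\mathbb S^{d-1}}\mathbf 1_\omega(X(\theta)+r\sigma)\,b(\theta,\sigma,r)\dd\sigma .
\]
The signed distance of $X(\theta)+r\sigma$ to $\Gamma$ is $r\beta(\theta,\sigma,r)$, with $\beta$ smooth and $\beta(\theta,\sigma,0)=\nu\cdot\sigma$. Zero is a regular value of $\sigma\mapsto\nu\cdot\sigma$. So for $0\le r\le r_1$, with $r_1$ small, the region $\{\beta<0\}$ is the image of a hemisphere under a diffeomorphism that depends smoothly on $(\theta,r)$, locally in $\theta$. Therefore $H[b]$ extends smoothly to $B\times[0,r_1]$, and $\|H[b]\|_{C^l}\preceq\|b\|_{C^l}$.

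\boxed{2} If $m$ is bounded on $[0,\infty)$ and of class $C^q$ on $[0,r_1]$, Taylor's formula and \eqref{e:moments} give
\begin{equation}\label{e:radial}
 \Big|\int_{\R^d}K(y)\,m(\eps|y|)\dd y-m(0)\Big|\preceq\eps^q\big(\|m\|_{C^q[0,r_1]}+\|m\|_{L^\infty}\big).
\end{equation}
Let $\chi$ be a smooth cutoff that equals $1$ near $0$ and vanishes beyond $r_1$. The kernel $(1-\chi(|y|))K_\eps(y)$ is $O(\eps^\infty)$ in every $W^{l,1}$. The rest of $K_\eps$ contributes $\int K(y)m(\theta,\eps|y|)\dd y$ to $f^{\eps\eps}(X(\theta))$, where $m(\theta,r)$ is $\chi(r)$ times the mean of $f$ over the sphere of radius $r$ about $X(\theta)$.

Since $f=f^++(f^--f^+)\mathbf 1_\omega$, Step 1 shows that $m$ is smooth up to $r=0$. If $f$ is continuous, $m(\theta,0)=f(X(\theta))$. Applying \eqref{e:radial} to $m$ and its $\theta$-derivatives proves the first two assertions.

\boxed{3} For \eqref{e:product}, we apply \eqref{e:radial} with $m(r)$ equal to the mean over $\sigma\in\mathbb S^{d-1}$ of $\int_\Omega\Psi(x)f_1(x)f(x+r\sigma)\dd x$. It suffices to show that $\|m\|_{C^q[0,r_1]}\preceq\|\Psi\|_{C^q}$, and we may take $\Psi$ smooth. Split $f$ and $f_1$ as in Step 2. Terms with at most one indicator function obey the bound, after a translation in $x$ if necessary. The remaining term has the form
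\[
 I[b](r)=\int_{\mathbb S^{d-1}}\int_\omega\mathbf 1_\omega(x+r\sigma)\,b(x,\sigma,r)\dd x\dd\sigma,
 \qquad\|b\|_{C^q}\preceq\|\Psi\|_{C^q}.
\]
Mollify the indicator, use $\partial_r=\sigma\cdot\nabla_x$ on it, integrate by parts over $\omega$, and remove the mollification. With $j_X$ the area element of $X$, this gives
\[
 \frac{\mathrm d}{\mathrm dr}I[b]=I[\partial_rb-\sigma\cdot\nabla_xb]+\int_BH\big[(\nu\cdot\sigma)\,j_X\,b(X,\sigma,r)\big]\dd\theta .
\]
Step 1 and induction yield $\|I[b]\|_{C^q}\preceq\|b\|_{C^q}$.
\end{proof}

\begin{remark}[The first order barrier]
For a general radial Schwartz kernel of unit integral, the proof gives
\[
 f^{\eps\eps}(X)-f(X)=C_d\,\eps\,\partial_\nu(f^+-f^-)\int K|y|\dd y+O(\eps^2),\qquad C_d>0,
\]
for continuous $f$. The integral is Tong's constant \cite{Tong}. It is a positive multiple of $\int(1-|\hat\phi|^2)|\xi|^{-d-1}\dd\xi$, so it cannot vanish if $|\hat\phi|\le1$, and in particular if $\phi\ge0$. A high order kernel has to amplify some frequencies.
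\end{remark}

\begin{lemma}[Commutator estimate]\label{l:comm}
Let $u$ be a continuous, piecewise smooth vector field, and let $R=u^\eps\otimes u^\eps-(u\otimes u)^\eps$. For $|s|\le s_0$ and every $l$,
\[
 \eps\,|(u^\eps-u)(X+s\nu)|+\|R(X+s\nu)\|_{C^1(B\times[0,T])}\preceq\eps^2(1+|s|/\eps)^{-l}.
\]
Outside the tubular neighborhood, $u^\eps-u$ and $R$ are $O(\eps^\infty)$. In particular, $\|u^\eps-u\|\preceq\eps^{3/2}$ and $\|R\|\preceq\eps^{5/2}$.
\end{lemma}

\begin{proof}
The exterior bound follows from the decay of $\phi$. For the rest we use the identity of Constantin, E and Titi \cite{CET}. At a point $x$, the bilinear form $\mathcal R[f_1,f_2]=f_1^\eps\otimes f_2^\eps-(f_1\otimes f_2)^\eps$ equals
\[
 (f_1^\eps-f_1)\otimes(f_2^\eps-f_2)-\int\phi_\eps(x-y)\,(f_1(y)-f_1(x))\otimes(f_2(y)-f_2(x))\dd y .
\]
Fix $x=X(\theta,t)+s\nu(\theta,t)$ with $s>0$; the case $s<0$ is symmetric. A first derivative in $(\theta,t)$ at this point acts on $R$ as a derivative $\partial$ in $(x,t)$ with constant coefficients. Hence it gives $\mathcal R[\partial u,u]+\mathcal R[u,\partial u]$.

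For $f\in\{u,\partial u\}$, write $f=f^++\tilde f$ with $\tilde f=(f^--f^+)\mathbf 1_\omega$. The function $(u^--u^+)(X+s\nu,t)$ is smooth and vanishes for $s=0$. So the smooth function $f^--f^+$ is $O(s)$ at $x$, for both choices of $f$. It follows that $|\tilde f(y)|\preceq|x-y|\,\mathbf 1_{\{|x-y|\ge s\}}$, and therefore $|f^\eps-f|(x)\preceq\eps(1+s/\eps)^{-l}$.

In the integral above, the term containing only $f_1^+$ and $f_2^+$ is $O(\eps^\infty)$. The other terms are $\preceq\int_{|y|\ge s}|\phi_\eps(y)||y|^2\dd y\preceq\eps^2(1+s/\eps)^{-l}$.
\end{proof}

\subsection{Dipole layers}
For a linear functional $\ell$ on $\V_\eps$, define $\mathcal S\ell\in\V_\eps$ by $\mu(\nabla\mathcal S\ell,\nabla\psi)=\ell(\psi)$ for all $\psi\in\V_\eps$, where $\mu>0$ is the viscosity. The \emph{dipole layer} with position $Z:B\to\R^d$ and matrix-valued density $Q$ is the functional $\ell(\psi)=\int_BQ:(\nabla\psi)(Z)\dd\theta$, or the same functional with $\psi^\eps$ in place of $\psi$.

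\begin{lemma}[Flow of a dipole layer]\label{l:dipole}
Let $h\le\eps\le1$, $X=X(t)$ and $\alpha=1+\|Z-X\|_{C^1(B)}/\eps$. For a dipole layer $\ell$, the field $z=\mathcal S\ell$ satisfies
\[
 \|z\|+\eps^{1/2}\|\nabla z\|\preceq\alpha^c\|Q\|_0,\qquad\|z^\eps(X)\|_1\preceq\alpha^c\|Q\|_1 .
\]
If $Q$ and $Z$ are continuously differentiable in $t$, then for $\psi\in\V_\eps$
\[
 |(\partial_tz,\psi)|\preceq\alpha^c\big(\|\partial_tQ\|_0+\|\partial_tZ\|_{L^\infty}\|Q\|_0\big)\|\nabla\psi\| .
\]
\end{lemma}

\begin{proof}
\boxed{1} We have $\mu\|\nabla z\|^2=\ell(z)$ and $(z,\psi)=\ell((-\mu\Delta)^{-1}\psi)$. These identities, the time derivative of the second one, and Lemma~\ref{l:markers}(c) give all the bounds except the one for $z^\eps(X)$.

For that bound, note that each component of $z^\eps(X(\theta))$ is a sum of terms $\int_B\mathsf k(X(\theta)-Z(\theta'))Q_{ij}(\theta')\dd\theta'$. The Fourier coefficients of $\mathsf k$ are $\hat\phi(\eps k)$ or $\hat\phi(\eps k)^2$ times an odd symbol that is homogeneous of degree $-1$ and smooth away from $0$. Thus $\mathsf k$ is odd. By Poisson summation, the $j$-th derivatives of its dyadic piece at frequency $2^i\preceq\eps^{-1}$ are $\preceq2^{i(d-1+j)}(1+2^i|x|)^{-l}$ for every $l$. Summing,
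\begin{equation}\label{e:k}
 |\nabla^j\mathsf k(x)|\preceq(\eps+|x|)^{1-d-j},\qquad j\ge0 .
\end{equation}

\boxed{2} Suppose $Z=X$. Away from the diagonal $\theta=\theta'$, the kernel is uniformly smooth. After a partition of unity, it remains to bound on $H^1(\R^{d-1})$ the operator $Q\mapsto\int\kappa(\theta,y)Q(\theta-y)\dd y$, where
\[
 \kappa(\theta,y)=\chi(\theta,y)\,\mathsf k\big(\Lambda(\theta,y)y\big),\qquad\Lambda(\theta,y)y=X(\theta)-X(\theta-y).
\]
Here $\chi$ is smooth with small compact support, and $\Lambda$ is a smooth matrix of full rank.

The function $\chi(\theta,y')\mathsf k(\Lambda(\theta,y')y)$ is odd in $y$, and by \eqref{e:k} all its derivatives in $(\theta,y')$ are $\preceq|y|^{1-d}$. Hence every $\theta$-derivative $\kappa'$ of $\kappa$ satisfies
\[
 |\kappa'|\preceq|y|^{1-d},\qquad|\nabla_y\kappa'|\preceq|y|^{-d},\qquad|\kappa'(\theta,y)+\kappa'(\theta,-y)|\preceq|y|^{2-d}.
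\]
The even part of $\kappa'$ is therefore bounded in $L^1(\R^{d-1})$. An odd kernel obeying the first two bounds has a uniformly bounded Fourier transform \cite[Ch.~II, \S3]{Stein}. Expanding in a Fourier series in $\theta$ on a box, we obtain $\kappa=\sum_le^{il\cdot\theta}\kappa_l(y)$ with $\|\hat\kappa_l\|_{L^\infty}$ decaying faster than any power of $|l|$. This proves the $H^1$ bound.

\boxed{3} For general $Z$, let $\kappa_1(\theta,\theta')=\mathsf k(X(\theta)-Z(\theta'))-\mathsf k(X(\theta)-X(\theta'))$, and let $b$ be a smooth vector field on $B$. The mean value theorem and \eqref{e:k} give
\[
 |\kappa_1|+\big|(b(\theta)\cdot\nabla_\theta+b(\theta')\cdot\nabla_{\theta'})\kappa_1\big|
 \preceq\alpha^c\eps\big(\eps+\operatorname{dist}(\theta,\theta')\big)^{-d}.
\]
The right-hand side has integral $\preceq\alpha^c$ in each variable. An integration by parts in $\theta'$ and Schur's test show that $\kappa_1$ defines an operator of norm $\preceq\alpha^c$ on $H^1(B)$.
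\end{proof}

\section{Model problem}\label{s:model}

The structure has energy $\int_BW(\theta,\nabla X)\dd\theta$. We denote by $W'$ and $W''$ the derivatives of $W$ in its second argument, and omit $\theta$. The elastic force is $F=\operatorname{div}_BW'(\nabla X)$. Let $\rho\ge0$ be the density and let $\gamma\in\{0,\rho\}$. The case $\gamma=0$ is Stokes flow, which is steady if $\rho=0$. The case $\gamma=\rho>0$ is Navier--Stokes flow. Given a body force $g\in C([0,T];L^2(\Omega))$, the problem is to find $X$ and a divergence-free, mean-zero $u$ such that
\begin{equation}\label{e:model}
\begin{aligned}
 \rho(\partial_tu,\psi)-\gamma(u\otimes u,\nabla\psi)+\mu(\nabla u,\nabla\psi)&=\int_BF\cdot\psi(X)\dd\theta+(g,\psi),\\
 \partial_tX&=u(X),
\end{aligned}
\end{equation}
for all smooth, divergence-free, mean-zero $\psi$.

\begin{assumption}[Regularity]\label{a:reg}
Problem \eqref{e:model} has a solution on $[0,T]$ with $X$ as in Section~\ref{s:prelim} and $u$ continuous and piecewise smooth. In a neighborhood of the values of $(\theta,\nabla X)$, the function $W$ is smooth and $W''$ is positive definite.
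\end{assumption}

The condition on $W$ holds for Hookean fibres and membranes, and for any fibre whose tension is smooth, positive and has positive derivative with respect to the stretch. The regularity of the solution is a hypothesis, as is customary in error analysis. For well-posedness of such problems in the whole space, see \cite{LinTong,MRS,GKMS,TongWei}.

\subsection{Analysis of the regularized solution}
For a function of time, or a sequence indexed by $t_n=n\tau$, we set
\[
 Df(t)=\frac{3f(t)-4f(t-\tau)+f(t-2\tau)}{2\tau},\qquad f_*(t)=2f(t-\tau)-f(t-2\tau).
\]
Let $h\le\eps\le h^{1/2}$ and $U=u^\eps\in\V_\eps$, and let $\mathcal N$ be either $(u\otimes u)^\eps$ or $U\otimes U$. Testing \eqref{e:model} with $\psi^\eps$, for $\psi\in\V_\eps$ and $t\ge2\tau$, gives
\begin{equation}\label{e:U}
 \rho(DU,\psi)-\gamma(\mathcal N_*,\nabla\psi)+\mu(\nabla U,\nabla\psi)=\int_BF\cdot\psi^\eps(X)\dd\theta+(g,\psi^\eps)-\mathcal C(\psi),
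\end{equation}
with the consistency error
\[
 \mathcal C(\psi)=-\rho(DU-\partial_tU,\psi)+\gamma(\mathcal N_*-(u\otimes u)^\eps,\nabla\psi).
\]
Estimating $\mathcal C$ in $H^{-1}$ would lose a factor $\eps^{-1/2}$. We remove its singular part with a corrector.

\begin{lemma}[Consistency]\label{l:cons}
Let $\tau\le\eps$. Put $\varrho=\tau^2$ if $\mathcal N=(u\otimes u)^\eps$, and $\varrho=\tau^2+\gamma\eps^3$ otherwise. There is $z_c\in C^1([2\tau,T];\V_\eps)$ such that, for all $\psi\in\V_\eps$,
\begin{gather*}
 |\mathcal C(\psi)-\mu(\nabla z_c,\nabla\psi)|+|(\partial_tz_c,\psi)|\preceq\varrho\|\nabla\psi\|,\\
 \|z_c\|+\eps^{1/2}\|\nabla z_c\|+\|z_c^\eps(X)\|_1\preceq\varrho .
\end{gather*}
\end{lemma}

\begin{proof}
\boxed{1} For piecewise smooth $f$ and smooth $\Psi$, the transport theorem gives $\frac{\mathrm d}{\mathrm dt}(f,\Psi)=(\tilde f,\Psi)+\int_Bj\cdot\Psi(X)$. Here $\tilde f$ is piecewise smooth, $j$ is smooth, and $j=0$ if $f$ is continuous. Using this repeatedly, with the trace theorem, we see that
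\[
 \frac{\mathrm d^3}{\mathrm dt^3}(u,\psi^\eps)\qquad\text{and}\qquad\frac{\mathrm d^2}{\mathrm dt^2}(u\otimes u,\nabla\psi^\eps)
\]
both have the form $\int_BQ:\nabla\psi^\eps(X)+O(\|\nabla\psi\|)$, with $Q$ smooth on $B\times[0,T]$. By Taylor's formula, there are bounded functions $k_1,k_2$ such that
\[
 Df-f'=\tau^2\int_0^2k_1(\lambda)f'''(t-\lambda\tau)\dd\lambda,\qquad
 f_*-f=\tau^2\int_0^2k_2(\lambda)f''(t-\lambda\tau)\dd\lambda .
\]
So if $\mathcal N=(u\otimes u)^\eps$, then up to $O(\tau^2\|\nabla\psi\|)$ the functional $\mathcal C$ is an integral over $\lambda$ of dipole layers at $Z=X(t-\lambda\tau)$. Their densities are $O(\tau^2)$ in $C^1(B\times[2\tau,T])$, and $\alpha\preceq1$ because $\tau\le\eps$.

\boxed{2} If $\mathcal N=U\otimes U$, there is the additional term $\gamma(R_*,\nabla\psi)$. We write it in tubular coordinates at the times $t-\tau$ and $t-2\tau$, and use Lemma~\ref{l:comm}. Up to $O(h^\infty)\|\nabla\psi\|$, it is an integral over $|s|\le s_0$ of dipole layers at $Z=(X+s\nu)(t-\lambda\tau)$, $\lambda=1,2$. These have $\alpha\preceq1+|s|/\eps$, and densities $\preceq\gamma\eps^2(1+|s|/\eps)^{-l}$ in $C^1$. The product of $\alpha^c$ and this bound has integral $\preceq\gamma\eps^3$ in $s$.

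In both cases we define $z_c$ by applying $\mathcal S$ to the integrals of dipole layers. The estimates follow from Lemma~\ref{l:dipole}.
\end{proof}

\section{Application to immersed methods}\label{s:ib}

\subsection{The schemes and their error estimates}
Let $\mathcal G_h$ be the uniform grid of spacing $h$ in $\Omega$. Let $\delta_h$ be the periodization of $\phi_h$, after setting $\phi_h$ to zero for $|x|>h\log^2h$. Interpolation at a configuration $Y\in\PM^d$ is
\[
 J(Y)\psi=\Pi_M\Big(h^d\sum_{x\in\mathcal G_h}\psi(x)\,\delta_h(x-Y)\Big).
\]
The truncation changes $\delta_h$ by $O(h^\infty)$, and the grid sum integrates products of up to three elements of $\mathbb T_h$ exactly. Hence, uniformly in $Y$,
\begin{equation}\label{e:J}
 \big\|J(Y)\psi-\Pi_M(\psi^h(Y))\big\|_1=O(h^\infty)\|\psi\|,\qquad\psi\in\V_h .
\end{equation}

We use the second order backward difference in time and extrapolate the geometry, as in semi-implicit immersed boundary schemes \cite{NFGK}. For $n\ge2$, find $v^n\in\V_h$ and $Y^n\in\PM^d$ such that, for all $\psi\in\V_h$,
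\begin{equation}\label{e:scheme}
\begin{gathered}
 \rho(Dv^n,\psi)-\gamma(\mathcal B(v)^n_*,\nabla\psi)+\mu(\nabla v^n,\nabla\psi)+\langle\Sigma^n,\nabla J^n\psi\rangle_M=(g(t_n),\psi^h),\\
 DY^n=J^n\Theta^2v^n,
\end{gathered}
\end{equation}
where
\[
 J^n=J(Y^n_*),\qquad\Sigma^n=W'(\nabla Y^n_*)+W''(\nabla Y^n_*)\nabla(Y^n-Y^n_*).
\]
Each step is a linear system. Define the marker force $F^n_M\in\PM^d$ by $\langle F_M^n,\eta\rangle_M=-\langle\Sigma^n,\nabla\eta\rangle_M$. Then the elastic term is Peskin's spread force $\sum_j\varpi_jF^n_M(\theta_j)\delta_h(x-Y_*^n(\theta_j))$. We consider two choices of the flux $\mathcal B$ and the filter $\Theta$.

The \emph{plain scheme} has $\mathcal B(v)=v\otimes v$ and $\Theta=I$. For it we set $\eps=h$.

The \emph{filtered scheme} depends on an integer $p\ge3$. We set
\[
 m=2p+1,\qquad\eps_j=h^{\frac12+\frac j{2m+2}}\quad(0\le j\le m),\qquad\eps=\eps_0=h^{1/2}.
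\]
Let $P_j$ be the Fourier projection onto $|k|\le4/\eps_j$, and let $P_{-1}=0$. Then $\Theta\psi=\psi^\eps$ and
\begin{equation}\label{e:flux}
 \mathcal B(v)=\sum_{j=0}^{m-1}(P_j-P_{j-1})\big(v\otimes(K_{\eps_{j+1}}*v)\big)+(I-P_{m-1})(v\otimes v).
\end{equation}
This flux costs a fixed number of fast Fourier transforms, and the filters do not depend on the interface.

In both cases we put $\E=\tau^2+h^p$. We assume
\begin{equation}\label{e:start}
 \tau\le\frac h{|\log h|},\qquad\|Y^i-X(t_i)\|_1+\rho\|v^i-u^h(t_i)\|\preceq\E\quad(i=0,1).
\end{equation}

\begin{theorem}[Error estimate for the plain scheme]\label{t:plain}
Let Assumptions \ref{a:kernel} and \ref{a:reg} hold. Put $p=q$ for Stokes flow and $p=3$ for Navier--Stokes flow, and assume \eqref{e:M} and \eqref{e:start}. For sufficiently small $h$, the plain scheme has a unique solution for $t_n\le T$, and
\begin{multline}\label{e:main}
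 \max_n\Big(\|Y^n-X(t_n)\|_{H^1(B)}+\rho\|\Theta v^n-u^\eps(t_n)\|\Big)\\
 +\Big(\tau\sum_{n\ge2}\big(\|\Theta v^n-u^\eps(t_n)\|^2+\|DY^n-\partial_tX(t_n)\|^2_{L^2(B)}\big)\Big)^{1/2}\preceq\tau^2+h^p .
\end{multline}
\end{theorem}

\begin{theorem}[Arbitrary order for Navier--Stokes flow]\label{t:filtered}
Let $\gamma=\rho>0$ and $p\ge3$. Let Assumptions \ref{a:kernel} and \ref{a:reg} hold with $q\ge4(p+1)(p+2)$, and assume \eqref{e:M} and \eqref{e:start}. For sufficiently small $h$, the filtered scheme has a unique solution for $t_n\le T$, and \eqref{e:main} holds.
\end{theorem}

\begin{remark}[Velocity errors]
By Lemma~\ref{l:comm}, we may replace $u^\eps$ by $u$ in \eqref{e:main} if the fluid norms are restricted to points at a fixed positive distance from $\Gamma(t_n)$. On all of $\Omega$, the plain scheme has $L^2$ error $O(h^{3/2})$ with respect to $u$, in the same norms in time. This is the rate of \cite{HL}.
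\end{remark}

\subsection{Stability}
We treat the two schemes together. For small $h$, both satisfy $(\Theta\psi)^h=\psi^\eps$. We introduce
\begin{gather*}
 \bar v=\Theta v,\qquad\bar J=J^n\Theta,\qquad X_M^n=\pi_MX(t_n),\qquad A^n=W''(\nabla X(t_n)),\\
 e^n=Y^n-X_M^n,\qquad\zeta^n=Y_*^n-X_M^n,\qquad\Xi^n=\Theta\mathcal B(v^n)-\mathcal N(t_n).
\end{gather*}
Here $\mathcal N=U\otimes U$ for the plain scheme and $\mathcal N=(u\otimes u)^\eps$ for the filtered scheme. In each case $\varrho+\eps^q\preceq\E$. Since $X$ is smooth,
\begin{equation}\label{e:zeta}
 \|\zeta^n\|_1\preceq\|e^{n-1}\|_1+\|e^{n-2}\|_1+\tau^2 .
\end{equation}

\begin{lemma}[Linearization]\label{l:lin}
Suppose $\|\zeta^n\|_{L^\infty}\le h^2$. Then step $n$ of \eqref{e:scheme} has a unique solution. At time $t_n$, and for all $\psi\in\V_\eps$,
\begin{gather}
 \|\bar J\psi-\psi^\eps(X)\|_1\preceq\eps^{1/2}\|\nabla\psi\|,\qquad
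 \|\bar J\psi\|_0+\eps^{1/2}\|\bar J\psi\|_1\preceq\|\nabla\psi\|,\label{e:Jbound}\\
 \|\bar JU-DX_M\|_1\preceq\|\zeta\|_1+\E,\label{e:JU}
\end{gather}
and
\begin{multline}\label{e:err}
 \rho(D(\bar v-U),\psi)+\mu(\nabla(\bar v-U),\nabla\psi)+\langle A\nabla e,\nabla\bar J\psi\rangle_M\\
 =\int_BF\otimes\zeta:\nabla\psi^\eps(X)\dd\theta+\mathcal C(\psi)+\gamma(\Xi_*,\nabla\psi)+O(\|e\|_1+\|\zeta\|_1+\E)\|\nabla\psi\| .
\end{multline}
For the filtered scheme, \eqref{e:Jbound} and \eqref{e:err} also hold with $(\Theta,\eps)$ replaced by $(I,h)$ throughout.
\end{lemma}

\begin{proof}
\boxed{1} We have $Y_*=X+\zeta+O(h^\infty)$ in $C^1(B)$, and $\|\nabla\zeta\|_{L^\infty}\preceq h$. So $W''(\nabla Y_*)$ is positive definite. In the homogeneous version of \eqref{e:scheme} we have $Y^n=\frac{2\tau}3J^n\Theta^2v^n$. Testing with $\Theta^2v^n$ gives a vanishing sum of nonnegative terms, one of which is $\mu\|\nabla\Theta v^n\|^2$. Hence $\Theta v^n=0$ and $Y^n=0$, and testing with $v^n$ gives $v^n=0$. The step is therefore uniquely solvable.

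\boxed{2} By \eqref{e:J} and Lemma~\ref{l:markers},
\[
 \|\bar J\psi-\psi^\eps(X)\|_1\preceq h^{-1}|\psi^\eps(Y_*)-\psi^\eps(X)|_M+O(h^\infty)\|\psi\|\preceq h\eps^{-1/2}\|\nabla\psi\| .
\]
Since $h\le\eps$, this and Lemma~\ref{l:markers}(c) prove \eqref{e:Jbound}.

Next, $|\nabla^2u^{\eps\eps}|\preceq\eps^{-1}$, because $u$ is Lipschitz. Hence
\[
 u^{\eps\eps}(Y_*)=u^{\eps\eps}(X)+(\nabla u)^{\eps\eps}(X)\,\zeta+O(h|\zeta|)+O(h^\infty).
\]
By Theorem~\ref{t:reg}, the first term on the right is $\partial_tX+O(\eps^q)$ in $C^2(B)$, and the coefficient of $\zeta$ is bounded in $C^2(B)$. Apply $\Pi_M$, using the second bound of Lemma~\ref{l:markers}(a) for these two terms and the first bound for the remainders. Since $\Pi_M\partial_tX-DX_M=O(\tau^2)+O(h^\infty)$ in $H^1(B)$, we obtain \eqref{e:JU}.

\boxed{3} As $Y^n-Y_*=e-\zeta$, Taylor's formula gives the pointwise expansion
\[
 \Sigma=W'(\nabla X)+A\nabla e+O\big(h|\nabla e|+h|\nabla\zeta|\big)+O(h^\infty).
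\]
The remainders contribute $O(\|e\|_1+\|\zeta\|_1+\E)\|\nabla\psi\|$ to $\langle\Sigma,\nabla\bar J\psi\rangle_M$, because $|\nabla\bar J\psi|_M\preceq h^{-1}\|\nabla\psi\|$.

The components of $\nabla\bar J\psi$ lie in $\mathbb P_{M+1}$, and $W'(\nabla X)$ is smooth. So, up to $O(h^\infty)\|\psi\|$,
\[
 -\langle W'(\nabla X),\nabla\bar J\psi\rangle_M=\int_BF\cdot\bar J\psi=\langle\pi_MF,\psi^\eps(Y_*)\rangle_M=\langle F,\psi^\eps(Y_*)\rangle_M .
\]
We expand $\psi^\eps(Y_*)$ about $X$ to first order. By Lemma~\ref{l:markers}(c), the quadratic remainder contributes $\preceq h^2\eps^{-3/2}\|\zeta\|_0\|\nabla\psi\|$. By Lemma~\ref{l:markers}(b), the other two terms equal $\int_BF\cdot\psi^\eps(X)+\int_BF\otimes\zeta:\nabla\psi^\eps(X)$, up to $O(h^\infty)\|\psi\|$. Now test \eqref{e:scheme} with $\Theta\psi$ and subtract \eqref{e:U} to get \eqref{e:err}.

The proofs of \eqref{e:Jbound} and \eqref{e:err} do not use the second equation in \eqref{e:scheme}. This gives the last assertion.
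\end{proof}

The first term on the right of \eqref{e:err} is not bounded by $\|\zeta\|_1\|\nabla\psi\|$ uniformly in $\eps$. It is a dipole layer, however, and its flow moves the interface by an amount that Lemma~\ref{l:dipole} controls. Define
\[
 G_n^2=\max_{0\le i\le n}\big(\|e^i\|_1^2+\rho\|\bar v^i-U^i\|^2\big)+\tau\sum_{i=2}^n\big(\|\bar v^i-U^i\|^2+\|De^i\|_0^2\big).
\]
By \eqref{e:start}, $G_0\le G_1\preceq\E$.

\begin{proposition}[Uniform stability]\label{p:stab}
If $\|\zeta^i\|_{L^\infty}\le h^2$ for $2\le i\le n$, then
\[
 G_n^2\preceq\E^2+\gamma\tau\sum_{i=0}^{n-1}\|\Xi^i\|^2 .
\]
\end{proposition}

\begin{proof}
\boxed{1} Let $\mathcal Z(t)\zeta$ be the result of applying $\mathcal S$ to $\psi\mapsto\int_BF(t)\otimes\zeta:\nabla\psi^\eps(X(t))$. Set $z^0=z^1=0$ and
\[
 z^i=\mathcal Z(t_i)\zeta^i+z_c(t_i)\quad(i\ge2),\qquad w^i=\bar v^i-U^i-z^i .
\]
Lemmas~\ref{l:dipole} and \ref{l:cons}, together with \eqref{e:Jbound}, give
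\begin{equation}\label{e:z}
 \|z^i\|+\|\bar Jz^i\|_1\preceq\|\zeta^i\|_1+\E .
\end{equation}
The second equation in \eqref{e:scheme} reads $DY^i=\bar J\bar v^i$. By \eqref{e:Jbound}, \eqref{e:JU} and \eqref{e:z},
\begin{equation}\label{e:De}
\begin{gathered}
 De^i=\bar Jw^i+\beta^i,\qquad\|\beta^i\|_1\preceq\|\zeta^i\|_1+\E,\\
 \|De^i\|_0\preceq\|\nabla w^i\|+\|\zeta^i\|_1+\E .
\end{gathered}
\end{equation}
By the choice of $z^i$, equation \eqref{e:err} becomes
\begin{multline}\label{e:w}
 \rho(Dw^i,\psi)+\mu(\nabla w^i,\nabla\psi)+\langle A^i\nabla e^i,\nabla\bar J\psi\rangle_M\\
 =-\rho(Dz^i,\psi)+\gamma(\Xi^i_*,\nabla\psi)+O(\|e^i\|_1+\|\zeta^i\|_1+\E)\|\nabla\psi\| .
\end{multline}

\boxed{2} On $\PM^d$, the quadratic form $a_i(\eta)=\langle A^i\nabla\eta,\nabla\eta\rangle_M+\|\eta\|_0^2$ is uniformly equivalent to $\|\eta\|_1^2$, and $|a_i-a_{i-1}|\preceq\tau a_{i-1}$. For $i\ge1$, put
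\[
 E^i=\rho\|w^i\|^2+\rho\|2w^i-w^{i-1}\|^2+a_i(e^i)+a_i(2e^i-e^{i-1}),
\]
and $\bar E^i=\E^2+\max_{1\le j\le i}E^j$. Then $\bar E^1\preceq\E^2$, and $\|\zeta^i\|_1^2\preceq\bar E^{i-1}$ by \eqref{e:zeta}. In any inner product space,
\begin{equation}\label{e:bdf}
 4\tau\,Df^i\cdot f^i\ge|f^i|^2+|2f^i-f^{i-1}|^2-|f^{i-1}|^2-|2f^{i-1}-f^{i-2}|^2 .
\end{equation}
Take $\psi=w^i$ in \eqref{e:w}, substitute $\bar Jw^i=De^i-\beta^i$, and add $\int_BDe^i\cdot e^i$ to both sides. Using \eqref{e:De}, \eqref{e:bdf} and Young's inequality, we find
\begin{equation}\label{e:energy}
 \frac{E^i-E^{i-1}}{4\tau}+\frac\mu2\|\nabla w^i\|^2\le C\bar E^i+C\gamma\|\Xi_*^i\|^2+\rho|(Dz^i,w^i)| .
\end{equation}

\boxed{3} For $i=2,3$, the bound \eqref{e:z} gives $4\tau\rho|(Dz^i,w^i)|\le\frac12E^i+C\bar E^{i-1}$. So for these two steps \eqref{e:energy} yields
\[
 \bar E^i+\tau\|\nabla w^i\|^2\preceq\E^2+\gamma\tau\sum_{j<i}\|\Xi^j\|^2 .
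\]
For $i\ge4$, we write $Dz^i$ as
\[
 \mathcal Z(t_i)D\zeta^i+2\,\frac{\mathcal Z(t_i)-\mathcal Z(t_{i-1})}{\tau}\zeta^{i-1}-\frac{\mathcal Z(t_i)-\mathcal Z(t_{i-2})}{2\tau}\zeta^{i-2}+Dz_c(t_i).
\]
Lemmas~\ref{l:dipole} and \ref{l:cons} give
\[
 |(Dz^i,w^i)|\preceq\|D\zeta^i\|_0\|w^i\|+\big(\|\zeta^{i-1}\|_0+\|\zeta^{i-2}\|_0+\E\big)\|\nabla w^i\| .
\]
Moreover, $D\zeta^i=2De^{i-1}-De^{i-2}+O(\tau^2)$ in $L^2(B)$. By \eqref{e:De} and $\rho\|w^i\|^2\le E^i$,
\[
 \rho|(Dz^i,w^i)|\le\frac\mu8\big(\|\nabla w^i\|^2+\|\nabla w^{i-1}\|^2+\|\nabla w^{i-2}\|^2\big)+C\bar E^i .
\]
These gradient terms are absorbed when \eqref{e:energy} is summed over $i\ge4$. For small $\tau$, the discrete Gronwall lemma then gives
\[
 \bar E^n+\tau\sum_{i=2}^n\|\nabla w^i\|^2\preceq\E^2+\gamma\tau\sum_{i<n}\|\Xi^i\|^2 .
\]
The assertion follows from \eqref{e:z}, \eqref{e:De} and Poincar\'e's inequality.
\end{proof}

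\subsection{Proof of Theorem~\ref{t:plain}}
Put $\mathsf w^i=v^i-u^h(t_i)$. We prove by induction the statement
\begin{equation}\tag{$H_n$}
 \|\zeta^i\|_{L^\infty}\le h^2\ \ (2\le i\le n),\qquad\text{and, if }\gamma>0,\quad\|\mathsf w^i\|_{L^\infty}\le1\ \ (0\le i<n).
\end{equation}
Since $p\ge3$, \eqref{e:start} implies $\E\preceq h^2|\log h|^{-2}$. Hence $(H_2)$ holds for small $h$, by \eqref{e:zeta} and the inverse inequalities.

Assume $(H_n)$. Lemma~\ref{l:lin} defines the solution up to step $n$. If $\gamma>0$, then $\|\Xi^i\|\preceq\|\mathsf w^i\|\preceq G_i$ for $i<n$. Proposition~\ref{p:stab} and Gronwall's lemma give $G_n\preceq\E$, with a constant independent of $n$. Consequently,
\begin{equation}\label{e:close}
 \|\zeta^{n+1}\|_{L^\infty}\preceq|\log h|^{1/2}\E=o(h^2).
\end{equation}
If $\gamma>0$, also $\|\mathsf w^n\|_{L^\infty}\preceq h^{-3/2}\E=o(1)$. This proves $(H_{n+1})$. The bound $G_n\preceq\E$ implies \eqref{e:main}, because $X_M-X=O(h^\infty)$ and $DX_M-\partial_tX=O(\E)$. \qed

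\subsection{Proof of Theorem~\ref{t:filtered}}
We use the same induction, and assume $(H_n)$. The new difficulty is that $G_i$ only controls the frequencies of $\mathsf w^i$ below $r_0/\eps$, while $\Xi^i$ also depends on higher ones.

\boxed{1} Let $\Upsilon^i=\mathcal B(v^i)-(u\otimes u)^h(t_i)$. We claim that, for $i<n$,
\begin{equation}\label{e:ladder}
 \|P_j\Upsilon^i\|\preceq\|P_{j+1}\mathsf w^i\|+h^p\quad(0\le j<m),\qquad\|\Upsilon^i\|\preceq\|\mathsf w^i\|+h^{5/2}.
\end{equation}
For small $h$ we have $4/\eps_j+2/\eps_{j+1}\le4/\eps_{j+1}\le r_0/h$. Hence $P_j(f_1\otimes(K_{\eps_{j+1}}*f_2))$ depends only on $P_{j+1}f_1$ and $P_{j+1}f_2$. Also $P_{j+1}u^h=P_{j+1}u$ and $P_j(u\otimes u)^h=P_j(u\otimes u)$. Writing $K'=K_{\eps_{j+1}}$ and omitting $i$, we obtain
\begin{multline*}
 P_j\big(v\otimes(K'*v)-(u\otimes u)^h\big)\\
 =P_j\Big(P_{j+1}\mathsf w\otimes(K'*v)+u\otimes(K'*P_{j+1}\mathsf w)+u\otimes(K'*u-u)\Big).
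\end{multline*}
The first two terms are $\preceq\|P_{j+1}\mathsf w\|$, since $u$ and $v$ are bounded.

By \eqref{e:product}, each Fourier coefficient of the third term is $\preceq(\eps_{j+1}/\eps_j)^q=h^{q/(4p+4)}\le h^{p+2}$. There are $O(h^{-3})$ such coefficients, so this term has norm $\preceq h^p$. Summing over the bands in \eqref{e:flux} up to the $j$-th gives the first bound in \eqref{e:ladder}.

The second bound follows from the first and from
\[
 (I-P_{m-1})\Upsilon=(I-P_{m-1})\big(v\otimes v-u^h\otimes u^h+R\big),
\]
where $R$ is the commutator of Lemma~\ref{l:comm} at scale $h$.

\boxed{2} We now use \eqref{e:err} with $(I,h)$ in place of $(\Theta,\eps)$, so that $\Xi$ becomes $\Upsilon$. We bound the elastic term by \eqref{e:Jbound}, the dipole layer by Lemma~\ref{l:markers}(c), and $\mathcal C$ by Lemma~\ref{l:cons}. Each bound loses a factor $h^{-1/2}$. For $2\le i\le n$ and $\psi\in\V_h$, this gives
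\[
 \big|\rho(D\mathsf w^i,\psi)+\mu(\nabla\mathsf w^i,\nabla\psi)-\rho(\Upsilon^i_*,\nabla\psi)\big|\preceq h^{-1/2}(G_i+\E)\|\nabla\psi\| .
\]
Let $P$ be the identity or the Fourier projection onto an annulus. Test with $P\mathsf w^i$, and use \eqref{e:bdf} and \eqref{e:start}. With $\bar G_l^2=\E^2+\tau\sum_{i\le l}G_i^2$, we obtain, for $l\le n$,
\begin{equation}\label{e:high}
 \|P\mathsf w^l\|^2+\tau\sum_{i=2}^l\|\nabla P\mathsf w^i\|^2\preceq h^{-1}\bar G_l^2+\tau\sum_{i<l}\|P\Upsilon^i\|^2 .
\end{equation}

\boxed{3} Let $b_j^2=\tau\sum_{i<n}\|P_j\mathsf w^i\|^2$. The terms with $i=0,1$ are $\preceq\E^2$. On the frequencies $|k|\le r_0/\eps$, the field $\mathsf w^i$ coincides with $\bar v^i-U^i$, so these frequencies contribute $\preceq\bar G_{n-1}^2$.

For the remaining ones, let $P$ project onto $r_0/\eps<|k|\le4/\eps_j$, so that $\|P\mathsf w\|\preceq\eps\|\nabla P\mathsf w\|$. By \eqref{e:high}, \eqref{e:ladder} and $\eps=h^{1/2}$,
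\[
 b_j\preceq\bar G_{n-1}+\eps\big(h^{-1/2}\bar G_{n-1}+b_{j+1}+h^p\big)\preceq\bar G_{n-1}+\eps\,b_{j+1},\qquad1\le j<m .
\]
Each band thus gains a factor $\eps$ over the next one. Since $b_m\preceq1$ by $(H_n)$, we conclude that
\[
 b_1\preceq\bar G_{n-1}+\eps^{m-1}=\bar G_{n-1}+h^p\preceq\bar G_{n-1}.
\]

\boxed{4} We have $\Xi^i=\Theta P_0\Upsilon^i$. So \eqref{e:ladder} and Step 3 give $\tau\sum_{i<n}\|\Xi^i\|^2\preceq\bar G_{n-1}^2$, and Proposition~\ref{p:stab} yields
\[
 G_n^2\preceq\E^2+\tau\sum_{i<n}G_i^2 .
\]
The same inequality holds for every smaller index, and Gronwall's lemma gives $G_n\preceq\E$, with a constant independent of $n$. In particular, \eqref{e:close} holds.

Finally, use \eqref{e:high} with $P=I$, the second bound in \eqref{e:ladder}, and Gronwall's lemma once more. We get $\|\mathsf w^n\|\preceq h^{-1/2}\E+h^{5/2}=o(h^{3/2})$. Hence $\|\mathsf w^n\|_{L^\infty}=o(1)$, and $(H_{n+1})$ holds. This closes the induction, and \eqref{e:main} follows as before. \qed

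\begin{remark}[Scope]
The proofs use the periodic Fourier solver and a kernel whose radius, measured in cells, grows slowly as $h\to0$. They do not cover finite difference solvers with a fixed stencil, physical boundaries, or structures with edges. The order in time is two. We have not shown that $p=3$ is optimal for the plain scheme in Navier--Stokes flow. The parameters of the filtered scheme were chosen to keep the proof short. The estimates are asymptotic, and we report no computations.
\end{remark}

\end{document}
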